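# Competition, Persuasion, and Search: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does competition among sellers of information matter to a searching agent? Mekonnen and Pakzad-Hurson (2024) show that it is irrelevant when search is cheap. When search is costly, it favors the agent but can lower total surplus. Their proof extends the theory of self-generating sets to stopping games and solves a minimax fixed-point problem. I prove their three main theorems, at full strength, without either step. One deviation by the monopolist gives uniqueness, and one inequality verifies every equilibrium that the theorems require.

## 1. Introduction

A person who searches for a car or an employee often pays a third party to evaluate each candidate. The seller of these evaluations is paid only while the search lasts, and the buyer's willingness to pay depends on the terms he expects tomorrow. Does competition among such sellers help the buyer? Does it make search more efficient?

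Mekonnen and Pakzad-Hurson (2024), henceforth MP, answer these questions for an agent ("he") who buys signals from brokers (each "she") through spot contracts. Below a threshold search cost, every feasible payoff profile arises in equilibrium, whatever the number of brokers. Above it, a monopolist generates and keeps the entire surplus. Just above it, competition also sustains an open set of outcomes that are better for the agent and less efficient.

This paper gives a short, self-contained proof of these results. It rests on two observations.

The first concerns monopoly. Fix an equilibrium, and let $v$ be the infimum of the monopolist's continuation payoffs. At any history she can offer a pass-fail test whose cutoff is $v$ plus the agent's no-information payoff. When search is costly and $v$ is less than the full surplus, this offer earns her $v$ plus a fixed positive amount. That contradicts the definition of $v$.

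The second concerns existence. A deviating broker who makes a sale earns at most what she and the agent can obtain jointly, less what he could obtain by refusing her. This bound verifies the folk theorem, full surplus extraction, the Bertrand outcome, and the inefficient competitive outcomes, each by a substitution.

### 1.1. Related Literature

The closest paper is MP, whose proof is the only one I know. The model, the theorems, and the threshold are theirs. So are the equilibrium ingredients: stationary pass-fail offers, rewarding the agent for refusing a deviator, and the use of a rival's offer as an inside option. The cutoff in my deviation also appears in one of the two cases in the proof of their Lemma 8. The pass-fail test that extracts the full surplus goes back to Mekonnen, Murra-Anton, and Pakzad-Hurson (2025).

The difference lies in the argument. MP adapt Abreu, Pearce, and Stacchetti (1990) and place the equilibrium set between two kinds of self-generating sets. For monopoly, they then characterize a closure, solve a fixed-point problem, and show that the two kinds of sets coincide. Their proof uses fourteen lemmas. In contrast, I work directly with strategies and need four elementary lemmas. No result of MP is assumed.

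The techniques are classical. Bounding an extremal equilibrium payoff in terms of itself is the method of Shaked and Sutton (1984). The three-state strategies are in the spirit of Abreu (1988), although here the punishment depends on the agent's response; see Mailath, Nocke, and White (2004) on punishments in extensive-form games. The bound on total surplus is a standard optimal-stopping argument (Chow, Robbins, and Siegmund, 1971). Long deviations by brokers are handled as in positive dynamic programming (Blackwell, 1967).

## 2. Model

### 2.1. Search environment

An agent samples one good per period, without recall, at a cost $k$ per period. All players are risk neutral, and there is no discounting. Qualities $\theta\in[0,1]$ are i.i.d. draws from an atomless distribution $F$ with full support and mean $\mu$. (MP assume that $F$ is absolutely continuous, which is a special case.) Throughout, $0<k<\mu$.

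Let $c(z)=\int(\theta-z)^+\,dF(\theta)$, and define $a_k$ and $b_k$ by
$$a_k=\mu-k,\qquad c(b_k)=k .$$
These are the agent's payoffs with no information and with free full information (McCall, 1970). MP write $m^\varnothing,\underline u_k,\bar u_k$ for $\mu,a_k,b_k$. I drop the subscript when $k$ is fixed.

### 2.2. Information and timing

Nobody observes quality directly. A *signal* is a distribution $G$ of posterior means, that is, a mean-preserving contraction of $F$.

In each period, brokers $i=1,\dots,n$ simultaneously make offers $(p_i,G_i)$ with prices $p_i\ge0$. The agent buys one offer or takes the *null offer*, which is free and has posterior mean $\mu$ for sure. The posterior mean $m$ is then publicly realized. Finally, the agent either stops and consumes the good, or continues to the next period.

### 2.3. Histories, strategies, payoffs, and equilibrium

A *history* lists the offers, purchases, and realizations of all completed periods. Strategies are universally measurable behavior strategies. A broker's payoff is her expected revenue. The agent's payoff is the expected quality he consumes, less prices and search costs; searching forever yields $-\infty$. Since his decision to stop depends on quality only through $m$, consumed quality may be replaced by its posterior mean.

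An *equilibrium* is a strategy profile in which each player's strategy is optimal wherever that player moves. In particular, the agent responds optimally to off-path offers, which is MP's within-period sequential rationality (their Definition 1(c)). Let $\mathcal E(n,k)\subseteq\mathbb R^{n+1}$ be the set of equilibrium payoff profiles $y$, where $y_{n+1}$ is the agent's payoff.

## 3. Main Results

For a set $E$ of payoff profiles, let
$$\mathcal W(E)=\{\|y\|_1:y\in E\},\qquad \mathcal A(E)=\{y_{n+1}:y\in E\}.$$
The following are Theorems 1–3 of MP. The first compares total surplus across market structures.

**Theorem 1.** *There is a unique $k^*\in(0,\mu)$ such that, for every $n\ge1$,*

*(i) $\mathcal W(\mathcal E(n,k))=[a_k,b_k]$ whenever $k\le k^*$, and*

*(ii) $\sup\mathcal W(\mathcal E(n,k))=\inf\mathcal W(\mathcal E(1,k))=b_k$ whenever $k>k^*$.*

Thus competition cannot improve efficiency when search is costly. For the agent, the ranking is reversed.

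**Theorem 2.** *For the same $k^*$ and every $n\ge1$,*

*(i) $\mathcal A(\mathcal E(n,k))=[a_k,b_k]$ whenever $k\le k^*$, and*

*(ii) $\inf\mathcal A(\mathcal E(n,k))\ge\sup\mathcal A(\mathcal E(1,k))=a_k$ whenever $k>k^*$.*

Just above the threshold, both rankings can be strict, by a margin that depends on neither $n$ nor $k$.

**Theorem 3.** *There are $k^{**}\in(k^*,\mu)$ and $\delta>0$ with the following property. For every $k\in(k^*,k^{**}]$ and $n>1$, some non-empty open set $E\subset\mathcal E(n,k)$ satisfies*
$$\inf\mathcal W(\mathcal E(1,k))>\sup\mathcal W(E)+\delta,\qquad \inf\mathcal A(E)>\sup\mathcal A(\mathcal E(1,k))+\delta .$$

Section 4 states the four lemmas. Section 5 states four propositions about $\mathcal E(n,k)$ and derives the theorems from them. The lemmas and propositions are proved in the Appendix.

## 4. Constructing Equilibrium Sets

### 4.1. Single-agent search problem

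Suppose the agent observes a signal $G$ and can obtain $z\in[0,1]$ by continuing. Before the current price and search cost, his value is
$$M_G(z)=\int\max\{m,z\}\,dG(m).$$
Write $M(z)=M_F(z)=z+c(z)$. By convexity, $M_G\le M$ for every signal $G$.

Since $M'=F$ and $c'=F-1$, the function $M$ increases strictly from $\mu$ to $1$, and $c$ decreases strictly from $\mu$ to $0$. Hence $b_k$ is well defined and continuous in $k$, and $M(b)=b+k$. Also $M(a)>\mu=a+k$, so $c(a)>c(b)$. Therefore $0<a<b<1$.

The threshold compares full information today, followed by the worst continuation, with simply waiting for the best continuation.

**Lemma 1.** *There is $k^*\in(0,\mu)$ such that $M(a_k)-b_k$ has the sign of $k-k^*$.*

For $x\in(0,1)$, the *test* $G^x$ reveals only whether $\theta>x$. Let $r=1-F(x)$ be the probability of a pass. Let $m_1$ and $m_0$ be the posterior means after a pass and a fail. Then
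$$rm_1+(1-r)m_0=\mu,\qquad r(m_1-x)=c(x). \tag{1}$$
The next lemma provides a test for each level of surplus $s$.

**Lemma 2.** *For every $s\in[a,b]$ there is $x\in[b,1)$ with $r(m_1-s)=k$. This test satisfies $r\ge k$ and $m_0\le a<b<m_1$, and*
$$M_{G^x}(z)=k+rs+(1-r)z\qquad\text{for all }z\in[a,b]. \tag{2}$$

### 4.2. Feasible payoffs

Define
$$\mathcal F(n,k)=\{y\in\mathbb R_+^{n+1}:\ y_{n+1}\ge a,\ \|y\|_1\le b\}.$$
This set contains the *autarky* profile $y^A=(0,\dots,0,a)$ and the *Bertrand* profile $y^B=(0,\dots,0,b)$.

**Lemma 3.** *In every equilibrium, the continuation payoff profile after every history lies in $\mathcal F(n,k)$.*

### 4.3. Equilibrium outcomes

Given $y\in\mathcal F(n,k)$, let $\pi=\sum_{i\le n}y_i$ be the brokers' total payoff. Fix a test $G^x$ from Lemma 2 for $s=\|y\|_1$, and define the offer
$$o(y)=(r\pi,\,G^x).$$
To enforce this offer, I use two continuation profiles. Play moves to $y^{\rm acc}$ if the agent accepts a deviating offer, and to $y^{\rm rej}$ if he rejects it. By rejecting a lone deviator he can secure, before the current search cost,
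$$R(y)=\begin{cases}\max\{\mu,\ y^{\rm rej}_{n+1}\}&\text{if }n=1,\\[2pt] \max\{\mu,\ y^{\rm rej}_{n+1},\ M_{G^x}(y^{\rm rej}_{n+1})-r\pi\}&\text{if }n>1.\end{cases}$$
The first two terms come from the null offer. The third comes from buying $o(y)$ from a rival.

**Lemma 4.** *Let $S\subseteq\mathcal F(n,k)$ and $y^{\rm acc},y^{\rm rej}\in S$. Suppose that, for every $y\in S$ and every broker $i$,*
$$y_i\ \ge\ \max\Big\{y_i^{\rm rej},\ \ M\big(y_i^{\rm acc}+y_{n+1}^{\rm acc}\big)-R(y)\Big\}. \tag{3}$$
*Then $S\subseteq\mathcal E(n,k)$.*

The two terms in (3) bound a deviator's payoff when she is rejected and when she is accepted.

## 5. Proof of main results

Let $k^*$ be as in Lemma 1. The following statements are MP's Propositions 1–4, regrouped. When search is cheap, the agent can credibly refuse any deviating offer, so a folk theorem holds.

**Proposition 1.** *If $k\le k^*$, then $\mathcal E(n,k)=\mathcal F(n,k)$ for every $n\ge1$.*

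When search is costly, a monopolist takes the full surplus.

**Proposition 2.** *If $k>k^*$, then $\mathcal E(1,k)=\{(b_k-a_k,\ a_k)\}$.*

With several brokers, the Bertrand outcome is always available. Near the threshold, so is every feasible outcome with small total profit. For $\epsilon>0$, let
$$\mathcal F^\epsilon(n,k)=\Big\{y\in\mathcal F(n,k):\sum_{i\le n}y_i\le\epsilon\Big\}.$$

**Proposition 3.** *If $n>1$, then $y^B\in\mathcal E(n,k)$ for every $k$.*

**Proposition 4.** *There are $k^{**}\in(k^*,\mu)$ and $\epsilon>0$ such that $\mathcal F^\epsilon(n,k)\subseteq\mathcal E(n,k)$ for all $n>1$ and $k\le k^{**}$.*

**Proof of Theorems 1–3.** Both $\mathcal W$ and $\mathcal A$ map $\mathcal F(n,k)$ onto $[a_k,b_k]$. Proposition 1 therefore gives part (i) of Theorems 1 and 2.

Let $k>k^*$. By Proposition 2, $\mathcal W(\mathcal E(1,k))=\{b_k\}$ and $\mathcal A(\mathcal E(1,k))=\{a_k\}$. For any $n$, Lemma 3 bounds total surplus above by $b_k$ and the agent's payoff below by $a_k$. The surplus bound is attained, by Propositions 2 and 3. This gives part (ii) of both theorems. The threshold is unique because it must be the largest $k$ with $\inf\mathcal W(\mathcal E(1,k))<b_k$.

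For Theorem 3, take $k^{**}$ and $\epsilon$ from Proposition 4. Let $\delta>0$ be one fifth of the minimum of $b_k-a_k$ over $[k^*,k^{**}]$, and set
$$E=\Big\{y:\ y_1,\dots,y_n>0,\quad \sum_{i\le n}y_i<\epsilon,\quad y_{n+1}>a_k+2\delta,\quad \|y\|_1<b_k-2\delta\Big\}.$$
This set is open and lies in $\mathcal F^\epsilon(n,k)$. It contains every profile with $y_{n+1}=(a_k+b_k)/2$ and sufficiently small positive broker payoffs. Finally, $\sup\mathcal W(E)\le b_k-2\delta$ and $\inf\mathcal A(E)\ge a_k+2\delta$, which gives both strict inequalities. ∎

## 6. Conclusion

The comparison of market structures turns on the sign of $M(a_k)-b_k$. When it is non-positive, no signal can outbid a promise of free information tomorrow, and every feasible outcome is sustainable. When it is positive, a monopolist can improve on any payoff floor below the full surplus. A rival's offer adds to the value of refusing a deviator, so under competition the agent's threat survives somewhat beyond the threshold. Like MP, I do not determine the entire competitive payoff set above $k^*$; the theorems do not require it.

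## Appendix

### A. Proofs from Section 5

**Proof of Proposition 1.** Apply Lemma 4 with $S=\mathcal F(n,k)$, $y^{\rm acc}=y^A$, and $y^{\rm rej}=y^B$. By Lemma 1, $R(y)\ge b\ge M(a)$, so the right side of (3) is zero. Lemma 3 gives the reverse inclusion. ∎

**Proof of Proposition 2.** For existence, apply Lemma 4 with $y^{\rm acc}=y^{\rm rej}=(b-a,a)$, and let $S$ consist of this profile alone. Then $R(y)=\mu$ and $M(b)-\mu=b-a$, so (3) holds.

For uniqueness, fix an equilibrium. Let $v\ge0$ be the infimum of the broker's continuation payoffs over all histories. By Lemma 3, it suffices to show that $v\ge b-a$. The same lemma shows that the agent's continuation payoff always lies in $[a,b-v]$. So, before the current search cost, the null offer is worth at most
$$B=\max\{\mu,\ b-v\}.$$

Suppose that $v<b-a$, and put $x=a+v\in[a,b)$. Lemma 1 and the inequality $c(x)>c(b)=k$ give
$$M(x)\ge M(a)>b,\qquad M(x)=x+c(x)>x+k=\mu+v .$$
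Hence $\eta=\tfrac12\big(M(x)-B-v\big)$ is positive.

At an arbitrary history, let the broker offer the test $G^x$ at price $p=rv+\eta$, and afterwards return to her equilibrium strategy. By (1), $M(x)=rm_1+(1-r)x$. If the agent buys, stops after a pass, and continues after a fail, then before the current search cost he obtains at least
$$rm_1+(1-r)a-p\;=\;M(x)-v-\eta\;=\;B+\eta. \tag{4}$$
He therefore buys with probability one.

Moreover, (4) implies $rm_1+(1-r)a>\mu$, so $m_0<a$ by (1). He therefore continues with probability one after a fail. The broker thus earns at least
$$p+(1-r)v=v+\eta .$$
This deviation is available at every history, so all her continuation payoffs are at least $v+\eta$. This contradicts the definition of $v$. ∎

**Proof of Proposition 3.** Apply Lemma 4 with $S=\{y^B\}$ and $y^{\rm acc}=y^{\rm rej}=y^B$. Here $\pi=0$ and $s=b$, so (2) gives $R(y^B)\ge k+b=M(b)$. The right side of (3) is zero. ∎

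**Proof of Proposition 4.** Choose $\hat x\in(0,1)$ with $1-F(\hat x)=k^*$, and let $\epsilon=c(\hat x)/2>0$. By Lemma 1 and continuity, there is $k^{**}\in(k^*,\mu)$ such that $M(a_k)\le b_k+\epsilon$ on $[k^*,k^{**}]$.

Proposition 1 covers $k\le k^*$. For $k\in(k^*,k^{**}]$, apply Lemma 4 with $S=\mathcal F^\epsilon(n,k)$, $y^{\rm acc}=y^A$, and $y^{\rm rej}=y^B$. For any $y\in S$, the test in $o(y)$ has $r\ge k>k^*$, so $b\le x<\hat x$. Using $m_0<b<m_1$ and (1),
$$R(y)\ \ge\ b+r(m_1-b)-r\pi\ \ge\ b+c(x)-\epsilon\ \ge\ b+\epsilon\ \ge\ M(a).$$
The right side of (3) is again zero. ∎

### B. Proofs from Section 4

**Proof of Lemma 1.** The map $k\mapsto b_k$ is a decreasing bijection from $(0,\mu)$ onto $(0,1)$. We have $M(a_k)-b_k=\varphi(b_k)$, where $\varphi(z)=M(\mu-c(z))-z$. On $(0,1)$,
$$\varphi'(z)=F(\mu-c(z))\,(1-F(z))-1<0 .$$
Since $\varphi(0)=\mu>0$ and $\varphi(1)=M(\mu)-1<0$, the function $\varphi$ has a unique zero $z^*\in(0,1)$. Take $k^*=c(z^*)$. ∎

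**Proof of Lemma 2.** The function $x\mapsto\int_x^1(\theta-s)\,dF(\theta)$ is continuous. It is at least $c(b)=k$ at $x=b$, and it is zero at $x=1$. So it equals $k$ at some $x\in[b,1)$, which means that $r(m_1-s)=k$.

Then $r\ge k$ because $m_1-s\le1$, and $m_1>x\ge b$. By (1),
$$(1-r)m_0=\mu-k-rs=a-rs\le(1-r)a ,$$
so $m_0\le a$. For $z\in[a,b]$ it follows that $M_{G^x}(z)=rm_1+(1-r)z$, which is (2). ∎

**Proof of Lemma 3.** Brokers' payoffs are non-negative. The agent can secure $a$ by taking the null offer and stopping. His payoff is at most $1-k\,\mathbb E[T]$, where $T$ is the number of remaining periods of search, so $\mathbb E[T]<\infty$.

Let $m^{(t)}$ be the posterior mean in the $t$-th remaining period. Then
$$m^{(T)}\le b+\sum_{t\le T}\big(m^{(t)}-b\big)^+ .$$
Given that period $t$ is reached and that signal $G$ is chosen, the $t$-th summand has mean $M_G(b)-b\le k$. Hence $\mathbb E[m^{(T)}]\le b+k\,\mathbb E[T]$. Prices cancel in the sum of all payoffs, which therefore equals $\mathbb E[m^{(T)}-kT]\le b$. ∎

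**Proof of Lemma 4.** Fix $y^0\in S$. The strategies use the states $y^0,y^{\rm acc},y^{\rm rej}$ and start at $y^0$. In state $y$, play proceeds as follows.

- Every broker offers $o(y)$.
- If all offers equal $o(y)$, the next state is $y'=y$. Otherwise, $y'=y^{\rm acc}$ if the agent buys from a broker whose offer differs from $o(y)$, and $y'=y^{\rm rej}$ if he does not.
- The agent chooses an offer $(p,G)$, possibly the null offer, that maximizes $M_G(y'_{n+1})-p$. Here $y'$ is the state to which that choice leads. He then stops if and only if $m>y'_{n+1}$.
- If all offers equal $o(y)$, he buys from broker $i$ with probability $y_i/\pi$, or from broker 1 if $\pi=0$. Elsewhere he breaks ties in a fixed order.

The last two rules are consistent. Indeed, by (2), buying $o(y)$ is worth
$$k+rs+(1-r)y_{n+1}-r\pi=k+y_{n+1},$$
while the null offer is worth $\max\{\mu,y_{n+1}\}\le k+y_{n+1}$. The strategies are Borel, since there are at most three states and $G\mapsto M_G(z)$ is weakly continuous.

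*Step 1: Payoffs.* In state $y$ we have $m_0\le y_{n+1}<m_1$, so the agent stops exactly at the first pass. Search lasts $1/r$ periods on average. Expected payments therefore total $\pi$, of which broker $i$ receives $y_i$. The agent obtains $m_1-k/r-\pi=s-\pi=y_{n+1}$. Thus continuation payoffs after any history equal the current state.

*Step 2: One-period deviations.* By Step 1, the agent's rules are optimal at each of his decisions, given that he conforms in later periods.

Suppose broker $i$ alone deviates in state $y$, offering $(p,G)$. If the agent does not buy from her, she obtains at most $y_i^{\rm rej}$. If he does, his payoff is at least $R(y)-k$, since his choice is optimal. The price cancels from their joint payoff, which is at most
$$M_G\big(y_i^{\rm acc}+y_{n+1}^{\rm acc}\big)-k\ \le\ M\big(y_i^{\rm acc}+y_{n+1}^{\rm acc}\big)-k .$$
So she obtains at most $M(y_i^{\rm acc}+y_{n+1}^{\rm acc})-R(y)$. By (3), she does not gain in either case.

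*Step 3: Arbitrary deviations.* Fix a deviation starting at any decision point. Its *$t$-truncation* follows it for $t$ periods and then conforms. By Step 2 and backward induction, no truncation is profitable.

For a broker, the $t$-truncation pays at least the deviation's expected revenue in the first $t$ periods. By monotone convergence, that revenue tends to the deviation's payoff. So the deviation is not profitable.

For the agent, the deviation pays $-\infty$ unless the length of search $T$ is finite almost surely. On the event $\{T>t\}$, his further payoff is at most $1$ under the deviation and at least $0$ under the truncation. The deviation therefore exceeds its $t$-truncation by at most $\Pr(T>t)$, which tends to zero. So it is not profitable either.

The strategies form an equilibrium with payoff profile $y^0$. ∎
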